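\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Differentiability of functions on surfaces]{Higher order differentiability of functions on surfaces via a generalized $\frac1s$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the continuous real functions on a closed surface which are Fr\'echet equivalent to a function of class $C^n$ ($n\geq2$), $C^{k,\alpha}$, or $C^\infty$. This extends the theorem of Laczkovich, Preiss and Lebedev to two variables. The condition is the finiteness of a new fractional variation, computed on the Reeb space of the function. In every dimension $d\geq2$, the same variation determines which spaces, with a prescribed height function, are Reeb spaces of functions of a given smoothness.
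\end{abstract}

\maketitle

\section{Introduction}

Laczkovich and Preiss~\cite{LP} and Lebedev~\cite{Leb} determined which continuous functions $f:[a,b]\to\R$ become $C^n$ or $C^{k,\alpha}$ after a homeomorphic change of variable. The condition is that a fractional variation of $f$, taken over its points of varying monotonicity, be finite. Duda used generalized variations of this kind to study twice differentiable paths~\cite{D1} and $n$-times differentiable real functions~\cite{D2}. Duda and Zaj\'\i\v cek~\cite{DZ} treated $C^2$ curves in Banach spaces. All these results concern one variable. For several variables, many obstructions to smoothing are known. They come from Kronrod's linear variation~\cite{Kr}, from quantitative forms of Sard's theorem~\cite{Y,BN}, and from persistence barcodes~\cite{Bu}. We know of no earlier condition which is both necessary and sufficient.

Let $M$ be a manifold; all manifolds are smooth, connected and closed unless stated otherwise. Continuous functions $f,g:M\to\R$ are {\em Fr\'echet equivalent} if $f\circ h_n\to g$ uniformly for some homeomorphisms $h_n$ of $M$. This is the classical equivalence of parametrized surfaces (see~\cite{Yo}). The {\em Reeb space} $R_f$ is obtained by collapsing each component of each level set of $f$ to a point, and $f$ induces a height function on it. In Definition~\ref{def} we attach to such a space a variation $W_{d,s}\in[0,\infty]$. Our main result is the following.

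\begin{theorem}\label{main}
Let $M$ be a surface, $f:M\to\R$ be continuous, and $s=k+\alpha$, where $k\geq1$ is an integer and $0<\alpha\leq1$. Then {\rm(i)} and {\rm(ii)} below are equivalent, and for integer $s$ they are equivalent to {\rm(iii)}.
\begin{enumerate}
\item[(i)] $f$ is Fr\'echet equivalent to a $C^{k,\alpha}$ function.
\item[(ii)] $W_{2,s}(R_f)<\infty$.
\item[(iii)] $f$ is Fr\'echet equivalent to a $C^s$ function.
\end{enumerate}
Moreover, $f$ is Fr\'echet equivalent to a $C^\infty$ function if and only if {\rm(ii)} holds for all $s>1$.
\end{theorem}

Nothing is assumed about the level sets of $f$. The theorem shows, in particular, that a function which can be made $C^n$ for each $n$ can be made $C^\infty$.

By a {\em height space} we mean a locally connected metrizable continuum $R$ with only finitely many simple closed curves, together with a continuous $F:R\to\R$ which is constant on no arc. An isomorphism is a homeomorphism preserving $F$. Every $R_f$ is a height space. The second theorem identifies those which come from smooth functions.

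\begin{theorem}\label{real}
Let $R$ be a height space, $d\geq2$, and $s=k+\alpha$ be as above. Then {\rm(i)} and {\rm(ii)} below are equivalent, and for integer $s$ they are equivalent to {\rm(iii)}.
\begin{enumerate}
\item[(i)] $R\cong R_g$ for a $C^{k,\alpha}$ function $g$ on some $d$-manifold.
\item[(ii)] $W_{d,s}(R)<\infty$.
\item[(iii)] $R\cong R_g$ for a $C^s$ function $g$ on some $d$-manifold.
\end{enumerate}
One can take $g\in C^\infty$ if and only if {\rm(ii)} holds for all $s>1$. If $R$ contains no simple closed curve, the manifold can be taken to be $S^d$.
\end{theorem}

The realization of finite graphs as Reeb spaces is due to Sharko~\cite{Sh}, Masumoto and Saeki~\cite{MS}, and Saeki~\cite{S1}. For arbitrary smooth functions, Gelbukh~\cite{G} found topological restrictions, and Saeki~\cite{S2} determined when the Reeb space is a finite graph. The realization problem beyond finite graphs is raised by Kitazawa~\cite{Ki}, who studies examples.

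The main difficulty is to construct a smooth function with no loss in the exponent and with no additional components of level sets. We walk around a finite subtree of $R$, choose the speed of the walk by Brouwer's theorem, and convert the walk into a system of nested boxes. The branches of the tree are then inserted in the margins of these boxes.

We do not characterize Lebesgue equivalence ($g=f\circ h$) on surfaces. Condition (ii) of Theorem~\ref{main} is necessary for it, but not sufficient. For instance, let $f$ be a non-constant continuous monotone function of the latitude on $S^2$ whose plateau values are dense in its range. Then $f$ satisfies (ii), but by Sard's theorem no $f\circ h$ is $C^2$.

\section{Preliminaries}

We fix $d\geq2$ and put $\kappa=1-1/d$. The letters $c,C,C_j$ denote positive constants which may change from line to line. Balls $B(p,r)$ are closed, and a {\em box} is a product of compact intervals. A continuous map between compact metric spaces is {\em monotone} if its fibres are connected. Preimages of connected subsets of its image are then connected.

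For the continuum theory below see~\cite{Ku}; for Reeb spaces see also~\cite{Kr,G}. If $f:M\to\R$ is continuous, then $f=F\circ\pi_f$, where $\pi_f:M\to R_f$ is monotone and $F$ has totally disconnected fibres. So $R_f$ is a locally connected continuum of dimension at most one, and $\check H^1(R_f)$ embeds in $\check H^1(M)$. Hence $R_f$ is a height space. Our theorems are trivial for a one-point space (we then put $W_{d,s}=0$), and we exclude this case.

Let $(R,F)$ be a height space and $\Delta$ be the oscillation of $F$. The least oscillation of $F$ on an arc joining $x$ and $y$ defines a compatible metric $\varrho_R(x,y)$. Cutting $R$ at finitely many suitable points of order two gives a dendrite $T$, that is, a locally connected continuum without simple closed curves. Each of these points becomes a pair of end points of $T$, which we call {\em twins}. We regard $F$ as a function on $T$. Let $[x,y]$ be the unique arc in $T$ from $x$ to $y$, and $\varrho(x,y)$ be the oscillation of $F$ on it.

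Let $K$ be the set of points of $T$ which have no open neighbourhood that is an open arc on which $F$ is strictly monotone. It is closed and contains all end points and branch points. Fix a root $o\in K$. Put $T_z=\{x:z\in[o,x]\}$, and let $x\wedge y$ be the last common point of $[o,x]$ and $[o,y]$. A {\em finite subtree} is a finite union of arcs starting at $o$. Its finite set of vertices always includes $o$ and its own end points and branch points. Its edges are written $e=[x_e,y_e]$ with $x_e\in[o,y_e]$.

A {\em gauge} is a continuous concave non-decreasing $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. Given finitely many points of $[x,y]$ in their natural order, divide the sequence of values of $F$ into maximal monotone runs, and form the sum of $\omega(h)$ over the heights $h$ of the runs. Let $\delta(x,y)$ be the supremum of these sums, and put
\[ v(x)=\delta(o,x).\]
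Since $\omega$ is subadditive, inserting a point never decreases the sum. Thus $\delta$ and $v$ are countably additive in $\omega$. Also, $\delta$ satisfies the triangle inequality, $\delta\geq\omega(\varrho)$, and $v$ is non-decreasing away from $o$. When two sequences are joined at a common point, at most two runs merge. Therefore
\[ v(y)\leq v(x)+\delta(x,y)\leq v(y)+\omega(\varrho(x,y))\qquad(x\in[o,y]).\]
If $v$ is finite and $\ell(x,y):=v(x)+v(y)-2v(x\wedge y)$, it follows that
\begin{equation}\label{dl}
\tfrac12\ell\leq\delta\leq\ell+2\omega(\varrho).
\end{equation}
For vertices $x,y$ of a finite subtree we have
\begin{equation}\label{cut}
\ell(x,y)=\sum_e\big(v(y_e)-v(x_e)\big)\,|\one_{T_{y_e}}(x)-\one_{T_{y_e}}(y)|.
\end{equation}

Let $\nu$ be a finitely supported measure on $T$. Put
\[ H(\nu,h)=\min\sum_{P\in\mathcal P}\nu(P)^\kappa,\qquad
\int_T\nu(T_z)^\kappa\,dv(z)=\sum_e\big(v(y_e)-v(x_e)\big)\nu(T_{y_e})^\kappa.\]
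The minimum is over all partitions $\mathcal P$ of $\operatorname{supp}\nu$ into sets of $\varrho$-diameter at most $h$. The last sum is over the edges of any finite subtree whose vertices include $\operatorname{supp}\nu$, and it does not depend on this subtree.

\begin{definition}\label{def}
If $v$ is finite, we put
\begin{equation}\label{W}
W(\omega)=\sup_\nu\left(\int_0^\Delta H(\nu,h)\,d\omega(h)+\int_T\nu(T_z)^\kappa\,dv(z)\right),
\end{equation}
where $\nu$ runs over the finitely supported probability measures on $K$. Otherwise we put $W(\omega)=\infty$. We write $W_{d,s}(R)$ for $W(\omega)$ with $\omega(h)=h^{1/s}$.
\end{definition}

Our proofs work for every choice of $T$ and $o$, so the finiteness of $W_{d,s}(R)$ does not depend on them. The first integral in~\eqref{W} resembles the functionals in the theory of majorizing measures (see~\cite{T}). The second is a branched transport cost (see~\cite{X}) with the exponent $1-1/d$. For a Dirac measure it reduces to the one-variable fractional variation $v(x)$.

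We shall use the following fact from semialgebraic geometry; see~\cite{Y} and \cite[Chapter~4]{YC}.

\begin{lemma}\label{semi}
Let $P$ be a polynomial of degree at most $n$ on $\R^d$. The set $\{P\leq0\}\cap B(p,r)$ has at most $C(d,n)$ components. Any two points of one component are joined in it by a curve of length at most $C(d,n)r$.
\end{lemma}

\section{Lemmata}

We begin with two topological lemmas, which are in the spirit of Youngs~\cite{Yo}.

\begin{lemma}\label{stab}
Let $g:M\to\R$ be continuous. Suppose that for each $\eps>0$ there is a monotone $\pi:M\to R$ with $|g-F\circ\pi|\leq\eps$, whose image is $\eps$-dense and contains all simple closed curves of $R$. Then $R_g\cong R$. In particular, Fr\'echet equivalent functions have isomorphic Reeb spaces.
\end{lemma}

\begin{proof}
Every arc with end points in $\pi(M)$ lies in $\pi(M)$. Hence $\varrho_R(\pi p,\pi q)$ is the infimum of the oscillations of $F\circ\pi$ on continua containing $p$ and $q$. The same holds for $\pi_g$ and $g$. So the relation $\{(\pi p,\pi_gp):p\in M\}$ changes distances by at most $2\eps$ and heights by at most $\eps$. A Hausdorff limit of these compact sets, as $\eps\to0$, is the graph of a height-preserving isometry of $R$ onto $R_g$.
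\end{proof}

\begin{lemma}\label{surf}
Let $\pi$ be a monotone map of a surface $M$ onto a finite graph with at least one edge and no loop edges. There are disjoint circles $\Gamma_e$, one for each edge, which cut $M$ into compact connected surfaces $U_x$, one for each vertex, with $\partial U_x=\bigcup_{e\ni x}\Gamma_e$. The interior of $U_x$ contains $\pi^{-1}(x)$, and $\pi(U_x)$ lies in the union of the edges at $x$.
\end{lemma}

\begin{proof}
The preimage $G$ of an open edge $(x,y)$ is open and connected. Compose $\pi$ with a coordinate on this edge, approximate by a smooth function, and take a regular level near the middle. We obtain finitely many circles dividing $G$ into an $x$-side and a $y$-side. If there is more than one circle, two of them are joined by an arc whose interior lies in one side. Moving a thin band along this arc to the other side merges these two circles. So we may assume that there is just one circle $\Gamma_e$. Both sides are then connected, because $G$ is. Let $U_x$ be the union of $\pi^{-1}(x)$ and the closures of all $x$-sides.
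\end{proof}

The next three lemmas give the necessity of our condition. For a map $u=(u_i)$ with values in $\R^n$, equipped with the $\ell^1$ norm, put
\[ [u]_\nu=\sum_i\|u_i\|_{L^{1/\kappa}(\nu)}.\]
This is subadditive both in $u$ and in $\nu$. No constant below depends on $n$.

\begin{lemma}\label{lip}
Let $A\subset B(0,1)\subset\R^d$ be finite, and let $u:A\to\R^n$ be $1$-Lipschitz with $\|u\|_1\leq1$. Then $[u]_\nu\leq C(d)$ for each probability measure $\nu$ on $A$.
\end{lemma}

\begin{proof}
By Whitney's construction (see~\cite{JLS}) and a cut-off, $u$ has a $C(d)$-Lipschitz extension supported in $B(0,2)$. Then $\sum_i|\nabla u_i|\leq C$ almost everywhere. Let $\nu^*$ be the dyadic maximal function of $\nu$. We use the weighted Sobolev inequality
\begin{equation}\label{sob}
\|u_i\|_{L^{1/\kappa}(\nu)}\leq\int_0^\infty\nu(|u_i|>t)^\kappa\,dt\leq C\int|\nabla u_i|\,(\nu^*)^\kappa .
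\end{equation}
It is known (see~\cite{FPW,PR}), and we recall the proof. The bounded open set $\{|u_i|>t\}$ is covered by the maximal half-open dyadic cubes $Q$ in which its density exceeds $2^{-d-1}$. This density is at most $1/2$. By the relative isoperimetric inequality, $\mathcal H^{d-1}(Q\cap\{|u_i|=t\})\geq c|Q|^\kappa$. Thus
\[ \nu(|u_i|>t)^\kappa\leq\sum_Q\nu(Q)^\kappa\leq C\int_{\{|u_i|=t\}}(\nu^*)^\kappa\,d\mathcal H^{d-1},\]
and the coarea formula gives~\eqref{sob}. Now sum over $i$. Since $|\{\nu^*>t\}|\leq1/t$ and $\kappa<1$, we have $\int_{B(0,2)}(\nu^*)^\kappa\leq C$.
\end{proof}

\begin{lemma}\label{crit}
Let $g$ be $C^{k,\alpha}$ on $B(0,3)\subset\R^d$ and $s=k+\alpha$. Put
\[ \sigma(p,q)=|p-q|+\inf_\gamma\,(\operatorname{osc}_\gamma g)^{1/s},\]
where $\gamma$ runs over the paths from $p$ to $q$ in $B(0,3)$. Let $A\subset B(0,1)$ be a finite set of critical points of $g$. If $u:A\to\R^n$ satisfies $\|u\|_1\leq1$ and $\|u(p)-u(q)\|_1\leq\sigma(p,q)$, then $[u]_\nu\leq C(d,s,g)$ for each probability measure $\nu$ on $A$.
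\end{lemma}

\begin{proof}
We may assume that $\|g\|_{C^{k,\alpha}}\leq1$. Put
\[ r(p)=\max_{1\leq j\leq k}\ \max_{|e|=1}|\partial_e^jg(p)|^{1/(s-j)}.\]
Taylor's formula gives $|D^jg(q)|\leq C(r(p)+|p-q|)^{s-j}$ for $1\leq j\leq k$. Hence
\begin{equation}\label{tay}
\sigma(p,q)\leq C(r(p)+|p-q|).
\end{equation}

We claim that for a small constant $c_0$ the following holds. If $p\in A$, $r=r(p)>0$ and $0<t\leq c_0r$, then $A\cap B(p,c_0r)$ is a union of at most $C(r/t)^{d-1/k}$ sets of $\sigma$-diameter at most $Ct$.

Choose $j$ and $e$ which realize $r(p)$. Since $p$ is critical, $j\geq2$. For small $c_0$ we have $|\partial^j_eg|\geq r^{s-j}/2$ on $B(p,2c_0r)$. On the $t$-neighbourhood of $A\cap B(p,c_0r)$ we have $|\partial_eg|\leq Cr^{s-2}t$. Recall the sublevel estimate: if $|\phi^{(l)}|\geq\lambda$ on an interval, then $|\{|\phi|\leq\eps\}|\leq C_l(\eps/\lambda)^{1/l}$. Applying it with $l=j-1$ on lines parallel to $e$, we see that this neighbourhood has volume at most $Cr^d(t/r)^{1/k}$. So $A\cap B(p,c_0r)$ is covered by $C(r/t)^{d-1/k}$ balls of radius $t$ centred in it.

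In each of these balls we argue as Yomdin~\cite{Y}. If $P$ is the Taylor polynomial of degree $k$ at the centre, then $|\nabla g-\nabla P|\leq Ct^{s-1}$ in the ball. The critical points lie in $\{|\nabla P|^2\leq C^2t^{2s-2}\}$, where $|\nabla g|\leq2Ct^{s-1}$. By Lemma~\ref{semi}, this set has boundedly many components, each of $\sigma$-diameter at most $Ct$. The claim follows.

Choose $p\in A$ with the largest $r(p)$, remove the cluster $A_p$ of all remaining points in $B(p,c_0r(p))$, and repeat until $A$ is exhausted. Distinct centres satisfy $|p-p'|>c_0\max(r(p),r(p'))$. Therefore $\sum_pr(p)^d\leq C$, and by~\eqref{tay} the map $u$ is $C$-Lipschitz on the set of centres. Let $\bar u=u(p)$ on $A_p$. Lemma~\ref{lip} gives $[\bar u]_\nu\leq C$.

Fix a cluster with $r(p)>0$; the others are singletons. For $l\geq1$, the claim gives a map $\psi_l:A_p\to A_p$ which takes at most $C2^{l(d-1/k)}$ values and moves points by at most $C2^{-l}r(p)$ in the metric $\sigma$. Let $\psi_0\equiv p$. For large $L$ the map $\psi_L$ is the identity. Put $\phi_l=\psi_l\circ\dots\circ\psi_L$. The difference $u\circ\phi_l-u\circ\phi_{l-1}$ is constant on each fibre of $\phi_l$, and its norm is at most $C2^{-l}r(p)$. Summing over the fibres and using H\"older's inequality, we get
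\[ [u-\bar u]_{\nu|A_p}\leq C\sum_l2^{-l}r(p)\,2^{l(d-1/k)/d}\,\nu(A_p)^\kappa\leq Cr(p)\nu(A_p)^\kappa.\]
Finally, $\sum_pr(p)\nu(A_p)^\kappa\leq(\sum_pr(p)^d)^{1/d}\leq C$.
\end{proof}

\begin{lemma}\label{nec}
If $g$ is $C^{k,\alpha}$ on a $d$-manifold $M$, then $W_{d,k+\alpha}(R_g)<\infty$.
\end{lemma}

\begin{proof}
Let $R=R_g$, $s=k+\alpha$ and $\omega(h)=h^{1/s}$. Constants may depend on $g$ and $T$, but not on $\nu$. Choose $\eps>0$ such that $F$ oscillates by more than $2\eps$ on each simple closed curve of $R$. Take finitely many charts $B(0,3)\to M$, on each of which $g$ oscillates by less than $\eps$, such that the unit balls cover $M$. Cover $T$ by finitely many closed sets $X$ of $\varrho$-diameter less than $\eps$, such that the image of each $X$ in $R$ lies in the $\pi_g$-image of one unit ball. We use all intersections of the members of a fine closed cover with the sets determined by the unit balls.

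Let $x,y\in X$, and let $p,q$ be points of the corresponding unit ball which lie over $x,y$. We show that
\begin{equation}\label{ds}
\delta(x,y)\leq C\sigma(p,q).
\end{equation}
The arc $[x,y]$ embeds in $R$. Its union with the image of any path from $p$ to $q$ in the chart is a dendrite, by the choice of $\eps$. So that path visits the points of $[x,y]$, and the first visits occur in the natural order. In particular, $\varrho(x,y)^{1/s}\leq\sigma(p,q)$.

Now take a sum from the definition of $\delta(x,y)$, keeping only the ends of the runs. If it has at most $k$ terms, it is at most $k\varrho(x,y)^{1/s}$. Otherwise, consider the restriction $\phi$ of $g$ to the segment from $p$ to $q$. The runs give consecutive intervals on which the increments of $\phi$ alternate in sign. Each interval belongs to a block of $k+1$ consecutive ones. In such a block $\phi'$ has $k$ zeros, so each of $\phi',\dots,\phi^{(k)}$ vanishes somewhere in it. Hence $\phi$ oscillates by at most $CL^s$ on a block of length $L$. The blocks have bounded overlap, so the sum is at most $C|p-q|$. This proves~\eqref{ds}. Since $T$ is connected, it also follows that $\delta$ is bounded.

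A level component without critical points has a product neighbourhood on which $g$ is a coordinate. So over each point of $K$, except possibly the twins, there is a critical point. Divide $\operatorname{supp}\nu$ into the twins and boundedly many groups, each lying in one set $X$ and having its chosen critical points in the corresponding unit ball. Lemma~\ref{crit} and~\eqref{ds} give
\begin{equation}\label{test}
[u]_\nu\leq C\quad\text{if }\|u\|_1\leq1\text{ and }\|u(x)-u(y)\|_1\leq\delta(x,y)\text{ on }\operatorname{supp}\nu .
\end{equation}

We apply this to constant multiples of two maps. The first has the coordinates $u_e=(v(y_e)-v(x_e))\one_{T_{y_e}}$. We have $\|u(x)\|_1=v(x)\leq C$, and $\|u(x)-u(y)\|_1\leq2\delta(x,y)$ by~\eqref{dl} and~\eqref{cut}. Here $[u]_\nu$ is the second integral in~\eqref{W}.

For the second map, let $h_j=2^{-j}\Delta$, $0\leq j\leq J$. For each $j$, each $i\in\mathbb Z$, and each component $P$ of $\{|F/h_j-i|<1\}$ which meets $\operatorname{supp}\nu$, take the coordinate
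\[ h_j^{1/s}\,(1-|F/h_j-i|)\,\one_P .\]
It is $h_j^{1/s-1}$-Lipschitz for $\varrho$. For a given $j$, at most two coordinates are non-zero at any point. So $\|u\|_1\leq C$ and, since $s>1$,
\[ \|u(x)-u(y)\|_1\leq4\sum_jh_j^{1/s}\min(1,\varrho(x,y)/h_j)\leq C\varrho(x,y)^{1/s}\leq C\delta(x,y).\]
For a given $j$, the sets on which the coordinates are at least $h_j^{1/s}/2$ cover $\operatorname{supp}\nu$ and have diameters at most $2h_j$. Thus $\sum_jh_j^{1/s}H(\nu,2h_j)\leq2[u]_\nu\leq C$. Letting $J\to\infty$, we bound the first integral in~\eqref{W}.
\end{proof}

We turn to sufficiency. The following lemma is needed for the classes $C^s$ and $C^\infty$.

\begin{lemma}\label{gauge}
If $W_{d,s}(R)<\infty$, there is a gauge $\omega$ with $W(\omega)<\infty$ and $h/\omega(h)^s\to0$ as $h\to0+$. If $W_{d,s}(R)<\infty$ for all $s>1$, one gauge works for all $s$.
\end{lemma}

\begin{proof}
The functional $W$ is countably subadditive in the gauge. For the second assertion take $\omega(h)=\sum_{j\geq2}\eps_jh^{1/j}$ with sufficiently small $\eps_j>0$.

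For the first, let $\omega_0(h)=h^{1/s}$, and let $v$ correspond to $\omega_0$. Given $\eps>0$, there are $\eta>0$ and a finite subtree $T'$ such that for all $\nu$ as in Definition~\ref{def}
\begin{equation}\label{tail}
\int_0^\eta H(\nu,h)\,d\omega_0(h)\leq\eps,\qquad\int_{T\setminus T'}\nu(T_z)^\kappa\,dv(z)\leq\eps.
\end{equation}
Indeed, otherwise we could choose successively $\nu_1,\dots,\nu_n$ for which one of the two integrals exceeds $\eps$ on pairwise non-overlapping domains. Both integrands are monotone and $\kappa$-homogeneous in $\nu$. The average of the $\nu_i$ would therefore give $W(\omega_0)\geq n^{1-\kappa}\eps$ for every $n$.

Put $\omega_m(h)=\int_0^h(\omega_0'-m)_+$, with corresponding function $v_m$. Both $\omega_m$ and $\omega_0-\omega_m$ are gauges, and the latter increases to $\omega_0$. By additivity, the increments of $v_m$ are at most those of $v$, and $v_m\to0$ pointwise. For large $m$, the gauge $\omega_m$ is constant on $[\eta,\infty)$. Then~\eqref{tail} bounds $W(\omega_m)$ by $2\eps$ plus the sum of $v_m$ over the end points of $T'$. Hence $W(\omega_m)\to0$. Choose $m_i$ with $W(\omega_{m_i})+\sup\omega_{m_i}\leq2^{-i}$, and put $\omega=\sum_i\omega_{m_i}$. For each $m$ we have $\omega_m/\omega_0\to1$ at $0$, so $\omega/\omega_0\to\infty$.
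\end{proof}

For the rest of this section, fix a gauge with $W=W(\omega)<\infty$ and an integer $N\geq1$. Let $T'$ be a non-degenerate finite subtree, and let $E$ be a set of at most $N$ of its vertices. We assume that all other vertices belong to $K$. Let $o=x_0,x_1,\dots,x_n=o$ be a walk through adjacent vertices of $T'$ which traverses each edge exactly twice.

For a probability vector $\mu=(\mu_0,\dots,\mu_n)$, divide $[0,1]$ into consecutive intervals $Z_i$ of lengths $\mu_i$, and put $x(t)=x_i$ on $Z_i$. Define
\[ \Psi_i(\mu)=\int_{Z_i}\int_0^1\frac{\delta(x(t),x(t'))}{|t-t'|^{1+1/d}}\,dt'\,dt,\qquad\Psi=\sum_i\Psi_i.\]

\begin{lemma}\label{tour}
For every $\mu$ we have $\Psi(\mu)\leq\Lambda:=C(d)NW$.
\end{lemma}

\begin{proof}
Let $\nu$ be the image of Lebesgue measure under $x(\cdot)$. Every point of $T$ lies on an arc from $o$ to an end point. So the expression in~\eqref{W} is at most $W$ for every Dirac measure on $T$. Separating the atoms in $E$, we see that it is at most $(N+1)W$ for $\nu$.

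We estimate the two terms on the right of~\eqref{dl}, writing $t'=t+\tau$ and using
\begin{equation}\label{min}
\int_0^\infty\min(a,\tau)\,\tau^{-1-1/d}\,d\tau=Ca^\kappa.
\end{equation}
For a vertex $y$, the set $\{t:x(t)\in T_y\}$ is an interval of length $\nu(T_y)$. So $T_y$ contains exactly one of $x(t)$, $x(t+\tau)$ for a set of $t$ of measure at most $2\min(\nu(T_y),\tau)$. By~\eqref{cut} and~\eqref{min}, the term $\ell$ contributes at most $C\int_T\nu(T_z)^\kappa\,dv$.

Next fix $h$, a partition $\mathcal P$ which realizes $H(\nu,h)$, and $\tau>0$. Call $P\in\mathcal P$ heavy if $\nu(P)\geq\tau$. Let $y_P$ be the last point common to all $[o,x]$, $x\in P$. Each arc $[y_P,x]$ with $x\in P$ lies in an arc joining two points of $P$, so $\varrho(y_P,x)\leq h$.

Outside a set of $t$ of measure $2\sum_P\min(\nu(P),\tau)$, both $x(t)$ and $x(t+\tau)$ lie in heavy sets, and they belong to the same sets $T_{y_P}$ with $P$ heavy. The last of these points $y_P$ is then within $h$ of both, so $\varrho(x(t),x(t+\tau))\leq2h$. By~\eqref{min}, the integral of $|t-t'|^{-1-1/d}$ over $\{\varrho(x(t),x(t'))>2h\}$ is at most $CH(\nu,h)$. It remains to note that $\omega(\varrho)\leq2\int_0^\Delta\one_{\{\varrho>2h\}}\,d\omega(h)$.
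\end{proof}

\begin{lemma}\label{box}
There is a finite binary tree of pairs $I=(i,j)$, starting with $(0,n)$, in which the pairs $(i,i+1)$ are terminal and every other pair has children $I_1=(i,l)$, $I_2=(l,j)$ with $i<l<j$. There are also boxes $Q_I\subset\R^d$ with the following properties, where the constants depend only on $d$.
\begin{enumerate}
\item[(a)] $Q_{(0,n)}=[0,C\Lambda]^d$.
\item[(b)] If $I$ is not terminal, a concentric homothetic copy $Q'_I\subset Q_I$, of ratio at least $2^{-1/2}$, has distance at least
\[ w_I:=\delta(x_i,x_l)+\delta(x_l,x_j)\]
from $\partial Q_I$. A hyperplane orthogonal to an axis cuts $Q_I'$ into a lower part $Q_{I_1}$ and an upper part $Q_{I_2}$, each of volume at least $c|Q_I|$.
\item[(c)] Each point of $E$ equals $x_i$ for some $i<n$ such that all sides of $Q_{(i,i+1)}$ are at least $c\Lambda N^{-1/d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may assume that $\Lambda=1$. Mark one index $i<n$ for each point of $E$. Choose a probability vector $b$ with positive entries such that $b_i\geq1/(2N)$ for marked $i$. The functions $\Psi_i$ are continuous on the closed simplex, because $1/d<1$. By Brouwer's theorem there is $\mu$ with
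\[ \mu_i=\frac{\Psi_i(\mu)+b_i}{\Psi(\mu)+1}\quad\text{for all }i.\]
Thus $\mu_i\geq b_i/2$ and $\Psi_i(\mu)\leq2\mu_i$.

Let $t_i$ be the midpoint of $Z_i$, and identify $(i,j)$ with $I=[t_i,t_j]$. Write $\delta(t,t')$ for $\delta(x(t),x(t'))$ and $\delta(I)$ for $\delta(x_i,x_j)$. The bound on $\Psi_i$ gives
\begin{equation}\label{loc}
\int_I\int_I\frac{\delta(t,t')}{|t-t'|^{1+1/d}}\leq4|I|,\qquad
\int_I\delta(t_i,t')\,dt'\leq C|I|^{1+1/d},
\end{equation}
and likewise for $t_j$. By the triangle inequality,
\begin{equation}\label{avg}
\delta(I)|I|^\kappa\leq|I|^{-1/d}\int_I\big(\delta(t_i,t')+\delta(t_j,t')\big)\,dt'.
\end{equation}
Hence $\delta(x_i,x_j)\leq C|t_i-t_j|^{1/d}$ for all $i,j$. In particular,
\[ U_I(t):=\int_I\delta(t,t')\,|t-t'|^{-1/d}\,dt'\leq C|I|\qquad(t\in I).\]

We now choose the point $t_I=t_l$ at which a non-terminal $I$ is divided. If $|Z_i\cap I|\geq|I|/4$, take $l=i+1$. If this fails but $|Z_j\cap I|\geq|I|/4$, take $l=j-1$. In these two cases call $I$ exceptional. An exceptional interval has a terminal child of at least a quarter of its length. So the exceptional descendants of any $I$, including $I$, have total length at most $4|I|$.

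Otherwise call $I$ regular. Choose $t$ in the open middle half of $I$ with $U_I(t)\leq2|I|^{-1}\int_IU_I$, and let $t\in Z_l$. Then $i<l<j$. For $t'\notin Z_l$ we have $|t-t'|\leq2|t_l-t'|$. Therefore $U_I(t_I)\leq2U_I(t)$, and both children have length at least $|I|/8$.

In all cases a non-terminal child has at most $7/8$ of the length of its parent. Fix $I$, and let $I'$ run over $I$ and its descendants. Then $\sum_{I'\ni t,t'}|I'|^{-1}\leq C|t-t'|^{-1}$. Using~\eqref{loc} for regular $I'$, and $U_{I'}\leq C|I'|$ for exceptional $I'$, we get $\sum U_{I'}(t_{I'})\leq C|I|$.

Next sum~\eqref{avg} over all $I'$ and group the terms by end points. The intervals with a given end point form at most two chains, and their lengths decrease geometrically, apart from the last step. This gives
\begin{equation}\label{carl}
\sum_{I'}\delta(I')|I'|^\kappa\leq C\Big(U_I(t_i)+U_I(t_j)+\sum_{I'\text{ non-terminal}}U_{I'}(t_{I'})\Big)\leq C|I|.
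\end{equation}
Put $a_I=w_I|I|^\kappa$ for regular $I$, and $a_I=|I|$ for exceptional and terminal $I$. Let $A_I=\sum_{I'}a_{I'}$. By~\eqref{carl}, $|I|\leq A_I\leq C|I|$. For non-terminal $I$ we also have $a_I\geq cw_I|I|^\kappa$, and both $A_{I_1}+a_I/4$ and $A_{I_2}+a_I/4$ are at least $|I|/8\geq\theta A_I$, where $\theta=\theta(d)>0$.

Let $L$ be a large constant. We construct boxes with $|Q_I|\geq L^dA_I$ whose sides have ratios at most $1/\theta$, starting with a cube. Shrink $Q_I$ about its centre to a box $Q'_I$ of volume $(1-a_I/(2A_I))|Q_I|$. Cut a longest side of $Q_I'$ in the proportion
\[ (A_{I_1}+a_I/4):(A_{I_2}+a_I/4).\]
Both inductive conditions are preserved. All sides of $Q_I$ are at least $\theta L|I|^{1/d}$. So the distance of $Q_I'$ from $\partial Q_I$ is at least $cLa_I|I|^{-\kappa}$, which is at least $w_I$ for large $L$. Finally, (c) holds because $t_{i+1}-t_i\geq1/(8N)$ for marked $i$.
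\end{proof}

Suppose now that $F':T'\to\R$ is continuous, strictly monotone on each edge, and equal to $F$ at the vertices. Fix a non-decreasing $C^\infty$ function $\beta$ with $\beta=0$ on $(-\infty,1/3]$ and $\beta(1-t)=1-\beta(t)$. For $J=[u,u']$ put $\beta_J(t)=\beta((t-u)/(u'-u))$.

Let $a,b$ be vertices, and let $h_1,h_2,\dots$ be the increments of $F'$ on its consecutive maximal arcs of monotonicity in $[a,b]$. Then $\sum\omega(|h_i|)\leq\delta(a,b)$. Divide $J$ into consecutive intervals $L_i$ with lengths proportional to $\omega(|h_i|)$. The {\em standard path} $\gamma_{ab}^J$ is the order-preserving map of $\R$ onto $[a,b]$ with
\begin{equation}\label{path}
F'\circ\gamma^J_{ab}=F'(a)+\sum_ih_i\beta_{L_i}.
\end{equation}
It is constant if $a=b$. We write $*$ for the concatenation of paths which move during consecutive time intervals.

A $C^\infty$ function $G$ is {\em $w$-tame} if at each point there is $h\in(0,\Delta]$ with $\omega(h)\leq w$ and
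\[ |D^jG|\leq C_j\,h\,(w/\omega(h))^j\quad\text{for all }j\geq1.\]
The constants will depend only on $j$ and $d$.

\begin{lemma}\label{homot}
Let $a,m,b$ be vertices, and let $w>0$ satisfy $w\geq\delta(a,m)+\delta(m,b)$. Let $J$ and $J_1<J_2$ be intervals in the interior of an interval $L\subset[-3,3]$. Suppose that their lengths and the distance between $J_1$ and $J_2$ are at least $c(d)$. Then there is a monotone map $\Theta$ of $L\times[0,1]$ onto $[a,m]\cup[m,b]$ such that $F'\circ\Theta$ is $w$-tame,
\[ \Theta(\cdot,0)=\gamma_{ab}^J,\qquad\Theta(\cdot,1)=\gamma_{am}^{J_1}*\gamma_{mb}^{J_2},\]
and $\Theta$ equals $a$ near the left side and $b$ near the right side.
\end{lemma}

\begin{proof}
We first describe a {\em slide}. Let $z\in[a,b]$ be a vertex, and let $J',J''\subset L$ be non-overlapping intervals, in this order, of lengths at least $c$. We join $\gamma_{ab}^J$ to $\gamma_{az}^{J'}*\gamma_{zb}^{J''}$. If $z$ is interior to a maximal arc of monotonicity, split the corresponding term of~\eqref{path} into two terms with the same interval. Both paths then have the form~\eqref{path} with the same numbers $h_i$. Move the end points of the intervals $L_i$ linearly in a parameter $\tau\in[0,1]$. We have $|L_i|\geq c\,\omega(|h_i|)/w$ throughout. The derivatives of order $j$ of $\beta_{L_i}$ in $(t,\tau)$ are at most $C_j|L_i|^{-j}$.

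The intervals stay in order and do not overlap, except for the split pair $L',L''$. For this pair, $\min L'\leq\min L''$ and $\max L'\leq\max L''$. So if their middle thirds meet, their lengths differ by a factor of at most $2$. Hence the sum is $w$-tame; where two terms vary, take for $h$ the larger height. The two split increments have the same sign. So the sum defines a homotopy through order-preserving maps onto $[a,b]$. Each fibre of this homotopy is compact and meets each horizontal line in a non-empty interval. It is therefore connected.

Now let $z$ be the common point of $[a,m]$, $[m,b]$ and $[a,b]$. Let $J_i^-,J_i^+$ be the left and right halves of $J_i$. Starting from $\Theta(\cdot,1)$, we proceed in three stages.

First, slide in $J_1$ and in $J_2$ separately to reach
\[ \gamma_{az}^{J_1^-}*\gamma_{zm}^{J_1^+}*\gamma_{mz}^{J_2^-}*\gamma_{zb}^{J_2^+}.\]
On the convex hull of $J_1^+\cup J_2^-$ this path equals $\gamma_{zm}^{[0,1]}(\phi(t))$. Here $\phi$ is a smooth function with values in $[0,2]$ and with derivatives bounded by constants $C_j$, which first increases, then decreases, and maps $J_1^+$ and $J_2^-$ affinely onto $[0,1]$. Second, deform this part to the constant $z$ by $\gamma_{zm}^{[0,1]}(\phi(t)-2\tau)$, keeping the rest fixed. Third, slide $\gamma_{az}^{J_1^-}*\gamma_{zb}^{J_2^+}$ to $\gamma^J_{ab}$. Each stage is $w$-tame. Replacing $\tau$ by $\beta(\tau)$ in each, we can join them smoothly.

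The second stage has connected fibres. Over $y\in(z,m]$ the fibre is an arch, or a band of arches, which joins the two visits of the path to $y$. Over $z$ it is a union of vertical segments which all reach one segment of the final horizontal line. The remaining fibres are vertical strips. The third stage has connected fibres as well. Every component of a fibre of the first or third stage reaches the line shared with the second stage. So $\Theta$ is monotone.
\end{proof}

\begin{lemma}\label{fin}
There is a monotone map $\pi$ of $S^d=\R^d\cup\{\infty\}$ onto $T'$, constant outside $[0,C\Lambda]^d$, such that $g=F'\circ\pi$ is $C^\infty$ and the following hold.
\begin{enumerate}
\item[(a)] For each $x\in E$, the fibre $\pi^{-1}(x)$ contains a ball of radius $c\Lambda N^{-1/d}$ in this cube.
\item[(b)] For each $p\in\R^d$ there is $h\in(0,\Delta]$ with $|D^jg(p)|\leq C_jh\,\omega(h)^{-j}$ for all $j\geq1$.
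\end{enumerate}
The constants do not depend on $T'$, $E$ or $F'$.
\end{lemma}

\begin{proof}
We use the following observation. Let $\pi:S^d\to T'$ and $\pi':Q\to T'$ be monotone, where $Q$ is a box. Suppose that they agree on $\partial Q$ and that $\pi'(Q)\cap\pi(S^d)=\pi(Q)$. Then replacing $\pi$ by $\pi'$ on $Q$ gives a monotone map. Indeed, only the fibres over points $y\in\pi(Q)$ need attention. Every component of $\pi^{-1}(y)\setminus\operatorname{int}Q$ meets $\partial Q$, and so it meets the connected set $\pi'^{-1}(y)$.

Take the boxes from Lemma~\ref{box}. For $I=(i,j)$, let $\xi:Q_I\to[-3,3]^d$ be the affine bijection which is increasing in each coordinate. Call a map {\em standard on $Q_I$} if it equals $\gamma^{[0,1]}_{x_ix_j}(\xi_e)$ there, for some index $e$. We start with $\pi\equiv o$, which is standard on $Q_{(0,n)}$, and divide the pairs one at a time. At every step $\pi$ will be monotone and standard on the boxes of the current pairs $(i,j)$. Its image will be the union of the corresponding arcs $[x_i,x_j]$.

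Let $I=(i,j)$ be divided at $l$. Put $a=x_i$, $m=x_l$, $b=x_j$ and $w=w_I$. If $w=0$, no change is needed. Otherwise let $Q''$ be the box halfway between $Q_I'$ and $Q_I$, and let $e'$ be the direction in which $Q_I'$ is cut. All cut-offs below are products of even functions of single coordinates $\xi_q$, non-increasing in $|\xi_q|$. By Lemma~\ref{box}(b), we can take their derivatives of order $j$ to be at most $C_jw^{-j}$.

We first turn the direction $e$ into $e'$. Let $\chi$ be a cut-off equal to $1$ near $Q''$ and to $0$ near $\partial Q_I$. Then $(1-\chi/2)\xi$ is a homeomorphism of $Q_I$ onto $[-3,3]^d$, since it is strictly increasing along rays. Fix once and for all a diffeomorphism $\Phi$ of $[-3,3]^d$ which is the identity near the boundary and is a rotation with $\Phi_e(\xi)=\xi_{e'}$ on $[-2,2]^d$. Replace $\pi$ on $Q_I$ by the monotone map
\[ \gamma_{ab}^{[0,1]}\big(\Phi_e((1-\chi/2)\xi)\big).\]
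It agrees with the old map near $\partial Q_I$, and it equals $\gamma_{ab}^{[0,2]}(\xi_{e'})$ near $Q''$.

Next let $L=\xi_{e'}(Q'')$ and $J=[0,2]$. Choose $J_1,J_2$ so that $\gamma_{am}^{J_1}(\xi_{e'})$ and $\gamma_{mb}^{J_2}(\xi_{e'})$ are standard on $Q_{I_1}$ and $Q_{I_2}$. Lemma~\ref{box}(b) shows that Lemma~\ref{homot} applies. Let $\tau$ be a cut-off in the other $d-1$ coordinates, equal to $1$ on $Q_I'$ and to $0$ near the faces of $Q''$ parallel to the direction $e'$. Replace $\pi$ on $Q''$ by $\Theta(\xi_{e'},\tau)$. This does not change $\pi$ near $\partial Q''$, and it makes $\pi$ standard on both children.

The new map is monotone on $Q''$. Indeed, $Q''$ is a union of two-dimensional rectangles which have its central axis in the direction $e'$ as a common side. The map is monotone on each of them, and it takes all its values on that axis.

The new values form the arc $(z,m]$, where $z$ is the point of $[a,b]$ nearest to $m$ along the tree. If this arc is non-empty, the walk $x_i,\dots,x_j$ traverses its first edge twice. So the rest of the walk never passes beyond $z$ along that edge. Hence $(z,m]$ is disjoint from the previous image, and the observation shows that $\pi$ remains monotone.

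When only terminal pairs remain, the image is $T'$. On one half of $Q_{(i,i+1)}$ we then have $\pi=x_i$, which gives (a). At each point, $g$ is constant or is given by one of the two formulas above. Each of them is a $w$-tame function composed with a map whose derivatives of order $j$ are at most $C_jw^{-j}$. Since $\omega(h)\leq w$, the chain rule gives (b).
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{real}]
For integer $s$, (iii) implies (i). Lemma~\ref{nec} shows that (i) implies (ii), and it also gives necessity in the $C^\infty$ case.

Assume (ii). To obtain (i), use $\omega(h)=h^{1/s}$. To obtain (iii) or a $C^\infty$ function, use the gauge from Lemma~\ref{gauge}. Let $T_n$ be the finite subtree spanned by $o$, the twins, and a finite $1/n$-dense subset of $K$, with these points and its branch points as vertices. Let $E_n$ be any subset of $T_n$ which contains the twins and has at most $N$ points, where $N$ does not depend on $n$. Add $E_n$ to the vertices. If $F$ has equal values at the ends of an edge, divide that edge at an extremum with a different value. Such an extremum belongs to $K$.

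If $z\in K$ lies on an edge, the arc from $z$ to any vertex passes through an end of that edge. So $z$ is within $1/n$ of one of the two ends. Thus $F$ is monotone on the edge outside two end arcs of oscillation at most $1/n$. We can therefore choose a continuous $F_n$ on $T_n$, strictly monotone on the edges and equal to $F$ at the vertices, with $|F_n-F|\leq C/n$.

Let $r_n:T\to T_n$ be the first-point retraction, which is monotone. If $z\notin T_n$, then $[r_nz,z]$ lies in every arc from an end point in $T_z$ to a vertex of $T_n$. Hence $\varrho(z,r_nz)\leq1/n$.

Lemma~\ref{fin} gives maps $\pi_n$ and functions $g_n=F_n\circ\pi_n$, equal to $F(o)$ outside a fixed cube. For $j\geq1$ and $\eta>0$ we have
\begin{equation}\label{mod}
|D^jg_n(p)-D^jg_n(q)|\leq2C_j\sup_{0<h\leq\eta}\frac h{\omega(h)^j}+C_{j+1}|p-q|\sup_{\eta<h\leq\Delta}\frac h{\omega(h)^{j+1}},
\end{equation}
where an empty supremum is $0$. To see this, consider the points of the segment from $p$ to $q$ at which $|D^jg_n|\leq C_j\sup_{h\leq\eta}h\,\omega(h)^{-j}$. Before the first such point and after the last, or on the whole segment if there is none, Lemma~\ref{fin}(b) holds with $h>\eta$ and bounds $D^{j+1}g_n$.

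If $\omega(h)=h^{1/s}$, take $j=k$ and $\eta=|p-q|^s$. Then~\eqref{mod} shows that $(g_n)$ is bounded in $C^{k,\alpha}$. If $h/\omega(h)^j\to0$, it shows that the functions $D^jg_n$ are equicontinuous. In each case a subsequence converges uniformly to a function $g$ of the required class.

By Lemma~\ref{fin}(a), we can pass to a further subsequence with the following property. There are fixed disjoint balls, one for each point of $E_n$, such that $\pi_n$ equals that point on a fixed neighbourhood of the ball, and each twin always has the same ball.

For each pair of twins, remove the interiors of their balls and attach a tube $S^{d-1}\times[0,1]$. This gives a fixed manifold $M$, which is $S^d$ if there are no twins. Extend $g$ and $\pi_n$ by constants on the tubes, now regarding $\pi_n$ as a map into $R$. These maps are monotone, their images are $1/n$-dense and contain all simple closed curves, and $F\circ\pi_n\to g$ uniformly. By Lemma~\ref{stab}, $R_g\cong R$.
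\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity follows from Lemmas~\ref{stab} and~\ref{nec}. For sufficiency we follow the previous proof with $R=R_f$ and $d=2$, making a particular choice of $E_n$.

Take an auxiliary subdivision of $T_n$ on whose edges $F$ oscillates by at most $1/n$. Choose it so fine that the graph $R_n\subset R$, obtained by identifying the twins, has no loop edges. The retraction $r_n$ descends to $R$. Apply Lemma~\ref{surf} to $r_n\circ\pi_f:M\to R_n$ to obtain pieces $U_x$. At most $\dim H_1(M;\mathbb Z_2)$ of them are non-planar. Let $E_n$ consist of the twins and of all other vertices with non-planar pieces. Construct $\pi_n$, $g_n$, $g$ and the fixed balls as before. Of the auxiliary vertices, only those in $E_n$ are used in that construction.

Suppose that $x\in E_n$ is not a twin. Remove from the interior of $U_x$ a connected subsurface $Y_x$ with one boundary circle, so that the rest is connected and planar. If $x$ comes from a pair of twins, then $U_x$ has two boundary circles. In that case remove the complement $Y_x$ of two disjoint collars, and assign one collar to each twin. What is left of $M$ is a union of planar surfaces glued according to the subdivided tree $T_n$, with one free boundary circle for each point of $E_n$.

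Apply Lemma~\ref{surf} also to $\pi_n:S^2\to T_n$, with the same subdivision. It shows that $S^2$ without the interiors of the balls has the same description. Corresponding pieces are connected planar surfaces with equally many boundary circles. A homeomorphism between one pair of boundary circles extends to such pieces, with any prescribed matching of the other circles. Proceeding from the root, we obtain a homeomorphism between the two unions which respects all pieces and free circles.

Use it to attach the surfaces $Y_x$ to $S^2$ in place of the balls. We obtain a surface $M_n$ and a homeomorphism $h_n:M_n\to M$. Extend $\pi_n$ and $g_n$ by constants on the surfaces $Y_x$. For each $p$, the points $\pi_n(p)$ and $r_n\pi_fh_n(p)$ lie on edges of $R_n$ with a common vertex. Hence $|g_n-f\circ h_n|\leq C/n$.

The number and the genera of the surfaces $Y_x$ are bounded in terms of $M$. Each boundary circle can be attached in only two ways up to isotopy. Passing to a subsequence and adjusting $h_n$ inside the surfaces $Y_x$, we may therefore assume that all $M_n$ are the same smooth surface $M'$. The function $g$, extended by constants, has the required smoothness on $M'$, and $f\circ h_n\to g$ uniformly. Homeomorphic smooth surfaces are diffeomorphic, so we can transfer $g$ to $M$.
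\end{proof}

If the height function is not prescribed, Theorem~\ref{real} gives a purely topological criterion.

\begin{corollary}
A dendrite is homeomorphic to the Reeb space of a $C^\infty$ function on $S^d$, $d\geq2$, if and only if the closure of its set of branch points contains no arc.
\end{corollary}

\begin{proof}
For a $C^\infty$ function, $F(K)$ is a null set by Sard's theorem. So $K$ contains no arc. Conversely, remove the end points and the closure of the set of branch points. What remains is a countable union of disjoint open arcs $e_1,e_2,\dots$, and it meets every arc. Give $e_i$ the length $2^{-i}$, choose an end point $o$, and let $F(x)$ be the length of $[o,x]$. Then $K$ is covered by $n+1$ sets of $\varrho$-diameter at most $2^{-n}$, so the first integral in~\eqref{W} is bounded for each $s$. The second is at most $\sum_i2^{-i/s}$.
\end{proof}

Our last example shows that smoothability is not determined by the topology of the tree and the set of values $F(K)$. This remains so when the one-variable condition holds uniformly on all arcs.

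\begin{example}
For each $s>1$ there are continuous $f_1,f_2:S^2\to\R$ with homeomorphic Reeb spaces, the same sets $F(K)$, and bounded functions $v$, such that $W_{2,s}(R_{f_1})<\infty=W_{2,s}(R_{f_2})$.
\end{example}

\begin{proof}
Take a binary system of nested discs with diameters tending to zero, with $2^j$ discs in generation $j\geq1$. Let $h_j^{1/s}=2^{-j/2}j^{-2}$. In a thin annulus along the boundary of each disc of generation $j$, let the function rise radially from $0$ to $h_j$ and return to $0$, $n_j$ times. Let it vanish elsewhere. Take $n_j=1$ for $f_1$ and $n_j=j$ for $f_2$.

Both Reeb spaces are the binary tree with its ends, and $F(K)=\{0,h_1,h_2,\dots\}$. On an edge of generation $j$ the function $v$ grows by $2n_jh_j^{1/s}$, so $v$ is bounded. The set $K$ is covered by $Cj2^j$ sets of diameter at most $h_j$. Hence the first integral in~\eqref{W} is at most $C\sum j^{-3/2}$ in both cases. By the Cauchy--Schwarz inequality, generation $j$ contributes at most $2n_jh_j^{1/s}2^{j/2}=2n_jj^{-2}$ to the second integral. Equality holds for the uniform measure on the vertices of any later generation. So the supremum of the second integral is $2\sum n_jj^{-2}$, which is finite for $f_1$ and infinite for $f_2$.
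\end{proof}

\end{document}
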